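# A short proof of blow-up for the Kiselev–Yang singular Boussinesq model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev and Yang proved finite-time blow-up for a one-dimensional Boussinesq model whose Biot–Savart kernel changes sign. We give a short, self-contained proof in their full parameter range. A single continuity argument gives a one-sided Lipschitz bound on the velocity in logarithmic coordinates. The distance between two particles then dominates a function satisfying $y''\ge ce^y$. The proof also gives the order of the blow-up time.

## 1. Introduction

Fix $0<\beta_2\le 1\le\beta_1$. Kiselev and Yang [KY] introduced the system

$$
\begin{gathered}
\omega_t+u\omega_x=\frac{\rho}{x},\qquad \rho_t+u\rho_x=0,\\
u(x,t)=x\int_{\min(\beta_2x,1)}^{\min(\beta_1x,1)}\frac{\omega(y,t)}{y}\,dy-x\int_{\min(\beta_1x,1)}^{1}\frac{\omega(y,t)}{y}\,dy
\end{gathered}
\tag{1}
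$$

as a model of the Hou–Luo scenario [LH]. When $\omega\ge0$, the second term of $u$ drives particles towards the origin and the first opposes it.

By a *solution* on $[0,T)$ we mean a $C^1$ solution $(\omega,\rho)$ whose support stays in a compact subset of $(0,1)$ on each compact time interval.

The main theorem of [KY], their Theorem 2, states that if $\beta_1<2\beta_2$, then some smooth data compactly supported in $(0,1)$ blow up in finite time in the sense of (2) below. We prove it in the following form, with nonnegative data of the same shape as theirs.

**Theorem.** *Let $0<\beta_2\le1\le\beta_1<2\beta_2$. There are $\delta_0,C_0>0$, depending only on $\beta_1/\beta_2$, with the following property. Let $0<\delta\le\delta_0$ and $\omega_0=0$. Let $\rho_0\in C_c^\infty((0,1))$ satisfy $0\le\rho_0\le1$ and*

$$
\rho_0\text{ is nondecreasing on }(0,\delta],\qquad \rho_0=1\text{ on }[\delta,e^{-2}],\qquad \rho_0=0\text{ on }[e^{-1},1).
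$$

*Then (1) has a unique maximal solution with these data. It is smooth, its lifespan satisfies $0<T\le C_0\sqrt\delta$, and*

$$
\int_0^T\|\omega\|_{\infty}\,dt=\int_0^T\|\rho_x\|_{\infty}\,dt=\int_0^T\|u_x\|_{\infty}\,dt=\infty .
\tag{2}
$$

### Previous work

Blow-up is known for several related models, in one dimension [CKY, CHKLSY, HR] and in two [HORY, KT, HK]. For the sign-changing system (1), the only proof I know is the original one. Apart from the local theory, it has the following steps, numbered as in the arXiv version of [KY].

1. An auxiliary ODE bounds the trajectories (Lemma 2).
2. The velocity gradient, in logarithmic coordinates, is strictly positive on a moving region for a very short time (Lemma 3).
3. An analysis of the first point of failure extends this positivity to a uniform time (Proposition 2 and Lemma 4).
4. Positivity is upgraded to a quantitative bound on a smaller region (Proposition 3).
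5. An auxiliary integro-differential equation is solved, shown to blow up by a dyadic induction (Lemma 5), and compared with the derivative of the flow map.

### What is new

There are two simplifications.

* **We propagate a weaker bound, on the whole line.** Strict positivity of the velocity gradient degenerates at $t=0$ and at one end of the support, and it fails at the other end. We propagate only the statement that the gradient is at least $-1$. This holds initially with room to spare, and it implies both its own improvement and the quantitative bound we need. Our Lemma 2 thus replaces steps 1–4.
* **We follow two particles.** Their distance $D$ and the total vorticity $m$ between them satisfy $D'\ge cm$ and $m'\ge e^D$. This replaces step 5 and gives the bound $T\le C_0\sqrt\delta$, whose order is sharp (Remark 1).

From [KY] we keep the logarithmic variable, the long plateau in the data, and the idea of comparing the vorticities of nearby particles through their histories. The final differential inequality is in the spirit of their treatment of the sign-definite case $\beta_1=\beta_2=1$. No result of [KY] is used. We need only basic ODE theory and the contraction principle.

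## 2. Logarithmic coordinates

Put

$$
z=-\log x,\qquad v=-u/x,\qquad a=\log\beta_1,\qquad b=-\log\beta_2,\qquad L=-\log\delta .
$$

The hypothesis on the parameters says that $a,b\ge0$ and $a+b<\log2<1$. Regard $\omega$ and $\rho$ as functions of $z$, extended by zero to $z\le0$. Then (1) becomes

$$
\omega_t+v\omega_z=\rho e^z,\qquad \rho_t+v\rho_z=0,\qquad v=V[\omega]:=\int_{-\infty}^{z-a}\omega-\int_{z-a}^{z+b}\omega .
\tag{3}
$$

In particular $v=0$ for $z\le-1$, and

$$
v_z(z,t)=2\omega(z-a,t)-\omega(z+b,t).
\tag{4}
$$

The function $\rho_0$ now vanishes for $z\le1$, equals $1$ on $[2,L]$, and is nonincreasing on $[2,\infty)$.

Let $\Phi(p,t)$ be the position at time $t$ of the particle that starts at $p$ and moves with velocity $v$. Each $\Phi(\cdot,t)$ is an increasing bijection of $\mathbb R$. Integrating (3) along trajectories gives

$$
\rho(\Phi(p,t),t)=\rho_0(p),\qquad \omega(\Phi(p,t),t)=\rho_0(p)\int_0^te^{\Phi(p,s)}\,ds .
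\tag{5}
$$

So $\omega\ge0$, and both functions are supported in $S_t:=\Phi(\operatorname{supp}\rho_0,t)$.

The following routine lemma is proved in Section 5.

**Lemma 1.** *For $\omega_0=0$ and $\rho_0\in C_c^\infty((0,\infty))$, system (3) has a unique maximal solution, defined on an interval $[0,T)$ with $0<T\le\infty$. It is smooth. If $T<\infty$, then no compact subset of $(0,\infty)$ contains $S_t$ for all $t<T$.*

## 3. The one-sided bound

Since $e^{a+b}<2$, we can fix $0<\tau\le e^{-17}$ so small that

$$
\theta:=\exp\big((a+b)e^{\tau}\big)<2 .
$$

Set $c=(2-\theta)/\theta>0$. The constants $\tau$ and $c$ depend only on $\beta_1/\beta_2$. In particular, they do not depend on $L$.

**Lemma 2.** *For $0\le t<\min(T,\tau)$,*

$$
|\Phi(p,t)-p|\le\tfrac12\quad\text{for all }p\le5,
\tag{6}
$$

$$
v_z(z,t)\ge c\,\omega(z,t)\quad\text{for all }z\ge4 .
\tag{7}
$$

*Proof.* Let $t_1<\min(T,\tau)$ and suppose that

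$$
v_z\ge-1\quad\text{on }\mathbb R\times[0,t_1].
\tag{H}
$$

We show that (6), (7) and the better bound $v_z\ge-\frac17$ then hold for $t\le t_1$.

By (H), the distance $d$ between any two particles satisfies $d'\ge-d$. So particles that are close now were close in the past:

$$
\Phi(q,s)-\Phi(p,s)\le e^{\tau}\big(\Phi(q,t)-\Phi(p,t)\big)\qquad(p\le q,\ \ 0\le s\le t\le t_1).
\tag{8}
$$

We use this inequality twice.

*On the left, the vorticity is small.* The particle at $-1$ is at rest. By (8) with $p=-1$, a particle lying in $[0,7]$ at time $t$ has never been to the right of $8e^\tau-1\le15$. Hence (5) gives

$$
\omega(z,t)\le\tau e^{15}\le e^{-2}<\tfrac17\qquad\text{for }z\le7 .
$$

For $z\le6$, formulas (3) and (4) now give $|v|\le\int_0^7\omega\le1$ and $v_z\ge-\frac17$. Since $\tau<\frac12$, the bound on $|v|$ implies (6).

*On the right, the flow expands.* Let $3\le\zeta\le\zeta'\le\zeta+a+b$, and write $\zeta=\Phi(p,t)$ and $\zeta'=\Phi(q,t)$. By (6) we have $\Phi(2,t)<3$. Thus $2\le p\le q$, and so $\rho_0(q)\le\rho_0(p)$. By (8), $e^{\Phi(q,s)}\le\theta e^{\Phi(p,s)}$ for all $s\le t$. Therefore (5) gives

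$$
\omega(\zeta',t)\le\theta\,\omega(\zeta,t).
$$

For $z\ge4$, apply this with $\zeta=z-a$, first for $\zeta'=z+b$ and then for $\zeta'=z$. By (4),

$$
v_z(z,t)\ge(2-\theta)\,\omega(z-a,t)\ge c\,\omega(z,t)\ge0 .
$$

This proves (7). The regions $z\le6$ and $z\ge4$ cover the line, so $v_z\ge-\frac17$ on $\mathbb R\times[0,t_1]$.

Finally, $\min_z v_z(z,t)$ is continuous in $t$ by (4), and it vanishes at $t=0$. If it first reached $-1$ at a time $t_1<\min(T,\tau)$, then (H) would hold and the minimum would be at least $-\frac17$, a contradiction. So (H) holds for every $t_1<\min(T,\tau)$. ∎

## 4. Proof of the theorem

**The lifespan is finite.** Assume $L\ge6$. For $t<\min(T,\tau)$ put

$$
A=\Phi(5,t),\qquad B=\Phi(L,t),\qquad D=B-A,\qquad m=\int_A^B\omega\,dz .
$$

By (6) we have $A\ge4$, so (7) gives

$$
D'=\int_A^Bv_z\,dz\ge cm\ge0 .
$$

In particular $D\ge L-5\ge1$. The endpoints of $[A,B]$ move with the flow, and on this interval $\rho=1$ and $v_z\ge0$. Hence

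$$
m'=\int_A^B\big(\omega_t+(v\omega)_z\big)\,dz=\int_A^B\big(e^z+v_z\omega\big)\,dz\ge e^A(e^D-1)\ge e^D .
$$

The function $y(t)=L-5+c\int_0^tm\,ds$ therefore satisfies $y\le D$ and

$$
y''\ge ce^y,\qquad y(0)=L-5,\qquad y'(0)=0 .
$$

For $t>0$ we have $y'>0$. Multiplying by $y'$ and integrating gives $(y')^2\ge2c\,(e^y-e^{L-5})$. So every $t<\min(T,\tau)$ satisfies

$$
t\le\int_{L-5}^\infty\frac{dy}{\sqrt{2c\,(e^y-e^{L-5})}}=\frac{\pi e^{5/2}}{\sqrt{2c}}\,e^{-L/2}=:C_0\sqrt\delta .
$$

Choose $0<\delta_0\le e^{-6}$ with $C_0\sqrt{\delta_0}<\tau$. For $\delta\le\delta_0$ we conclude that $T\le C_0\sqrt\delta<\tau$.

**The three integrals diverge.** Let $R(t)=\max S_t$, which is a particle trajectory. Since $T<\tau$, estimate (6) with $p=1$ gives $S_t\subset[\frac12,R(t)]$ for all $t<T$. By Lemma 1, $R$ is unbounded on $[0,T)$.

First, (3) gives $R'\le\int_0^R\omega\,dz\le R\,\|\omega\|_\infty$. Hence $\int_0^T\|\omega\|_\infty\,dt=\infty$.

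Second, in the original variable $u(0,t)=0$. At $x=e^{-R(t)}$ we therefore have $R'=-u(x,t)/x\le\|u_x\|_\infty$. Hence $\int_0^T\|u_x\|_\infty\,dt=\infty$.

Third, $\rho$ vanishes near $x=0$, so $\rho/x\le\|\rho_x\|_\infty$. Integrating (1) along trajectories gives $\|\omega(t)\|_\infty\le\int_0^t\|\rho_x\|_\infty\,ds$. The left side is unbounded on $[0,T)$ by the first point. Hence $\int_0^T\|\rho_x\|_\infty\,dt=\infty$. ∎

## 5. Proof of Lemma 1

Let $I\subset(0,\infty)$ be a compact interval containing $\operatorname{supp}\rho_0$ in its interior. Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $I$. Consider the *truncated problem*, obtained from (3) by replacing $V[\omega]$ with $V[\chi\omega]$ and $e^z$ with $g(z)=\chi(z)e^z$. We first solve it on an arbitrary interval $[0,t_1]$.

For bounded continuous $\omega$ on $\mathbb R\times[0,t_1]$, the field $v=V[\chi\omega]$ is linear in $\omega$. Both $v$ and $v_z$ are continuous and bounded by $C\|\omega(t)\|_\infty$. Let $X(s)=X(s;z,t)$ be the trajectory of $v$ with $X(t)=z$. It is $C^1$ in $(s,z,t)$. By the method of characteristics, the truncated problem is equivalent to $\rho(z,t)=\rho_0(X(0))$ together with

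$$
\omega=F[\omega],\qquad F[\omega](z,t):=\rho_0(X(0))\int_0^tg(X(s))\,ds .
$$

The map $F$ takes values in the closed ball of radius $t_1\|\rho_0\|_\infty\|g\|_\infty$ in $C_b(\mathbb R\times[0,t_1])$. For $\omega,\tilde\omega$ in this ball, the velocities are uniformly Lipschitz in $z$. Since $\rho_0$ and $g$ are bounded and Lipschitz, Grönwall's inequality gives

$$
|F[\omega]-F[\tilde\omega]|(z,t)\le C\sup_{s\le t}|X(s)-\tilde X(s)|\le C'\int_0^t\|\omega(s)-\tilde\omega(s)\|_\infty\,ds .
$$

So the iterate $F^n$ has Lipschitz constant at most $(C't_1)^n/n!$ on the ball, and $F$ has exactly one fixed point. As $t_1$ is arbitrary, the truncated problem has a unique global solution.

If $\omega$ has $k\ge0$ continuous $z$-derivatives, then $v$ has $k+1$, and hence so do $X$, $\rho$ and $\omega=F[\omega]$. By induction the solution is smooth in $z$. The equations then give smoothness in $t$.

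The truncated and original problems coincide as long as $S_t\subset I$. This gives local existence for (3). It also gives uniqueness and smoothness, because on a compact time interval any solution of (3) solves the truncated problem for all large $I$. So there is a unique maximal solution, on an interval $[0,T)$.

Suppose that $T<\infty$ and that all the sets $S_t$ lie in a compact set $K\subset(0,\infty)$. Choose $I$ with $K$ in its interior. The global truncated solution agrees with ours on $[0,T)$. By continuity of its flow, its support remains in $I$ for a short time after $T$. This contradicts maximality. ∎

## 6. Two remarks

**Remark 1 (the order of the lifespan is sharp).** The proof of Lemma 2 gives $|v|\le1$ for $z\le6$ and $v_z\ge0$ for $z\ge4$. So $v\ge-1$ everywhere, and $\Phi(p,s)\le\Phi(p,t)+\tau$ for $s\le t<T$. By (5), $\omega(z,t)\le2te^z$. Hence $R'\le2te^R$, and so $e^{-R(t)}\ge e^{-R(0)}-t^2$. Since $R$ is unbounded, $T\ge e^{-R(0)/2}$. For example, if $\rho_0$ also vanishes for $x\le\delta/2$, then

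$$
\sqrt{\delta/2}\le T\le C_0\sqrt\delta .
$$

**Remark 2 (some width is needed).** Suppose $a,b>0$, and let $\rho_0\ge0$ be nonzero and supported in a $z$-interval of length at most $\min(a,b)$. Take $\omega_0=0$. On such an interval $v=-\int\omega$, so the support moves rigidly. Its displacement $h$ solves $h''=-e^h\int\rho_0(p)e^p\,dp$ with $h(0)=h'(0)=0$. The support therefore moves away from $x=0$ and reaches $x=1$ with bounded vorticity. So the theorem cannot be extended to all nonzero nonnegative data.
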